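\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\qq}{{\mathbb Q}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\aaa}{{\mathbb A}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\id}{id}

\newenvironment{items}
{\begin{enumerate}[topsep=3pt, itemsep=3pt, parsep=0pt, label=\textup{(\roman*)}]}
{\end{enumerate}}

\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the structure theorem\\ for the Pardon algebra of zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

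\begin{document}
\sloppy

\maketitle

\begin{abstract}
Behrend showed that the tautological Pardon algebra of $0$-cycles in $d$-folds is a polynomial ring on explicit classes, the equivariant multiple points. We give a short, self-contained proof. Generation comes from one blow-up and the Gysin sequence, and freeness from classes supported on the small diagonal.
\end{abstract}

\tableofcontents

\section*{Introduction}

In~\cite{behrend}, Behrend carries Pardon's universal approach to curve counting~\cite{pardon} over to $0$-cycles, and determines the resulting algebra. This note proves his theorem by a shorter route. The proof assumes no result of either paper.

\paragraph{Summary of main result.}
Let $d\geq0$. By a {\em family }we mean a smooth separated morphism of schemes $X\to S$ of relative dimension $d$. Morphisms of families are cartesian squares. Writing $\ol Z_nX$ for the $n$-th symmetric power of $X$ over $S$, the Pardon algebra is
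$$\HH=\bigoplus_{n,j\geq0}\HH_{n,j}\,,\qquad \HH_{n,j}=\varinjlim_{X/S}H_j(\ol Z_nX,\qq)\,.$$
Its product comes from disjoint union of families, and its coproduct from splitting a cycle in two.

For a vector $\vec a=(a_1,\ldots,a_d)$ of non-negative integers, let $E$ be the total space of $\OO(1,0,\ldots,0)\oplus\ldots\oplus\OO(0,\ldots,0,1)$ over $\pp^{\vec a}=\pp^{a_1}\times\ldots\times\pp^{a_d}$. The {\em equivariant multiple point }$q_{n,\vec a}\in\HH$ is the pushforward of $\frac1{n!}[\pp^{\vec a}]$ along the zero section $\pp^{\vec a}\to\ol Z_nE$. Define classes $p_{n,\vec a}$ by
\begin{equation}\label{eq:log}
\sum_{n\geq1,\,\vec a}p_{n,\vec a}\,T^nU^{\vec a}=\log\Big(1+\sum_{n\geq1,\,\vec a}q_{n,\vec a}\,T^nU^{\vec a}\Big)\,.
\end{equation}
Both kinds of classes are symmetric in the entries of $\vec a$. Throughout, $\lambda=(\lambda_1\geq\ldots\geq\lambda_d\geq0)$ is a partition with at most $d$ parts, $m_\lambda$ is its monomial symmetric function, and $\lambda+n-1$ is the vector with entries $\lambda_i+n-1$.

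\begin{main}[Behrend]
$\HH$ is a commutative and cocommutative Hopf algebra, and the following hold.
\begin{items}
\item $\HH$ is the polynomial ring on the classes $q_{n,\lambda+n-1}$, for all $n\geq1$ and all $\lambda$.
\item $\HH$ is also the polynomial ring on the $p_{n,\lambda+n-1}$, and these form a basis of the primitive elements. If some $a_i<n-1$, then $p_{n,\vec a}=0$.
\item For a smooth proper $d$-fold $X$, let $[Z_nX]\in\HH$ be the image of $\frac1{n!}[X^n]$. Then
$$\sum_{n\geq0}[Z_nX]\,T^n=\exp\sum_{n\geq1}\sum_{|\lambda|=d}\Big(\int_Xm_\lambda(T_X)\Big)\,p_{n,\lambda+n-1}\,T^n\,.$$
\end{items}
\end{main}

In~\cite{behrend} the structure theorem is stated for the {\em tautological }subalgebra, generated by all $q_{n,\vec a}$, together with the assertion that this subalgebra contains all `horizontal' and `vertical' classes. Both statements are contained in the one above, which says that the tautological subalgebra is all of $\HH$.

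\paragraph{Outline.}
Section~\ref{sec:hopf} describes $\HH$ in terms of families with $n$ sections. This material is adapted from~\cite{behrend}, and is included for completeness.

Section~\ref{sec:def} proves generation, and contains the new step, Proposition~\ref{key}. Behrend stratifies the base by the number of distinct values of the sections. For each stratum he builds a double point degeneration of base, family and cycle, and distributes the homology class over the two components of the special fibre \cite[\S3.2]{behrend}. We never degenerate the base. We deform $X$ to the normal bundle of the {\em first }section only, and we let $\pp^N$, rather than $\aaa^1$, parametrize the deformation. This twists the normal bundle by $\OO(-1)$, so that its Euler class can be cancelled, and the Gysin sequence does the rest. The same proposition gives the bound $a_i\geq n-1$, by way of Behrend's observation that the zero sections can otherwise be moved apart.

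Section~\ref{sec:diag} writes down a dual basis to the generators, from which freeness and (iii) are read off. Up to scalars, it consists of the contributions of the cyclic permutations to Behrend's inertial theories. Using only these removes the need for inertia stacks and for the generating function identities of \cite[\S3.4]{behrend}.

Cancelling an Euler class in a Gysin sequence is the device of Atiyah and Bott \cite[\S13]{AB}, with $\pp^N$ standing in for $B\cc^\ast$. A Gysin induction over diagonal strata was used by Looijenga \cite[Theorem~2.3]{looijenga} for powers of the universal curve. That the connected part of a point count lives on the small diagonal is the idea behind the universality theorems of Li~\cite{li} and Rennemo~\cite{rennemo}. The prototype for results such as~(iii) is due to Ellingsrud, G\"ottsche and Lehn~\cite{EGL}.

\paragraph{Conventions.}
Schemes are locally of finite type over $\cc$, and may be singular. (For stacks, see Remark~\ref{stacks}.) We use singular homology and cohomology of the complex points, with coefficients in $\qq$.

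\section{The Pardon Hopf algebra}\label{sec:hopf}

\subsection{Homology and cohomology}

For $\alpha\in H_\ast(S)$, we write $\sum\alpha'\otimes\alpha''$ for the K\"unneth decomposition of its image under the diagonal $S\to S\times S$.

Let $i:W\to P$ be a closed immersion of codimension $r$, where $W$ and $P$ are smooth over a scheme $B$. The Gysin map $i_!:H^{j-2r}(W)\to H^j(P)$ has the following standard properties.
\begin{enumerate}[topsep=3pt, itemsep=2pt, parsep=0pt, label=(G\arabic*), leftmargin=3em]
\item It commutes with base change in $B$, and with isomorphisms of pairs.
\item Its image is the kernel of $H^j(P)\to H^j(P\setminus W)$.
\item $i^\ast i_!w=c_r(N_{W/P})\,w$.
\end{enumerate}
Singularities of $B$ do no harm. Locally in the classical topology, $(P,W)$ is isomorphic over $B$ to $(W\times\cc^r,W\times0)$. So the complex orientation gives a Thom isomorphism $H^{j-2r}(W)\cong H^j(P,P\setminus W)$, whence (G1) and (G2). Deformation to the normal bundle and (G1) reduce (G3) to the case of a zero section, where it is the definition of the Euler class. (Compare \cite[\S\S9--10]{MS} and \cite[\S19.2]{fulton}.)

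\subsection{Marked families}

\begin{defn}
A {\bf marked family }$(X,\bs)$ of degree $n$ is a family $X\to S$ with sections $\bs=(s_1,\ldots,s_n)$, which are allowed to meet. For $\alpha\in H_j(S)$, we denote by $[X,\bs,\alpha]\in\HH_{n,j}$ the image of $\alpha$ under $S\stackrel{\bs}{\to}X^n_S\to\ol Z_nX$.
\end{defn}

\begin{lem}\label{present}
The symbols $[X,\bs,\alpha]$ span $\HH$. The relations among them are generated by linearity in $\alpha$, invariance under reordering the sections, and
\begin{equation}\label{eq:base}
[f^\ast X,f^\ast\bs,\beta]=[X,\bs,f_\ast\beta]\qquad\text{for $f:S'\to S$ and $\beta\in H_\ast(S')$.}
\end{equation}
\end{lem}
\begin{proof}
These relations hold in $\HH$, so the space they present maps to $\HH$. For the inverse, recall that $H_\ast(\ol Z_nX)$ is the space of $\Sigma_n$-coinvariants of $H_\ast(X^n_S)$. The pullback of $X$ to $X^n_S$ is marked by the $n$ projections. Send $\beta\in H_\ast(X^n_S)$ to the symbol formed by this marked family and $\beta$. This respects the $\Sigma_n$-action and morphisms of families. The two maps are inverse, because this marked family pulls back to $(X,\bs)$ along $\bs$, and its sections, followed by projection to $X$, give the identity of $X^n_S$.
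\end{proof}

This is what Behrend calls Pardon's trick \cite[\S1.6]{behrend}. It has two consequences.

\paragraph{Enumerative theories.}
A linear form $e$ on $\HH_{n,j}$ is the same thing as a rule assigning a class $e(X,\bs)\in H^j(S)$ to every marked family of degree $n$, compatibly with base change and independently of the order of the sections. We call such a rule a {\bf theory}.

\paragraph{Deformation invariance.}
Let $(X,\bs)$ be a marked family over $S\times Y$, with $Y$ connected, and let $\alpha\in H_\ast(S)$. Then $[X_y,\bs_y,\alpha]=[X,\bs,\alpha\times[y]]$ does not depend on the point $y\in Y$.

\subsection{Product and coproduct}

For marked families $(X,\bs)$ over $S$ and $(Y,\bt)$ over $S'$, the product is
$$[X,\bs,\alpha]\cdot[Y,\bt,\beta]=[(X\times S')\amalg(S\times Y),(\bs,\bt),\alpha\times\beta]\,.$$
It is associative and graded commutative, and the empty family over a point gives the unit. If $S'=S$, then (\ref{eq:base}) for the diagonal of $S$ says that
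\begin{equation}\label{eq:union}
[X\amalg Y,(\bs,\bt),\alpha]=\sum\,[X,\bs,\alpha']\cdot[Y,\bt,\alpha'']\,.
\end{equation}

In degree $n=0$, the family $X\times(\aaa^1\setminus0)\to S\times\aaa^1$ deforms $X$ to the empty family, which is pulled back from a point. Hence
\begin{equation}\label{eq:zero}
[X,\varnothing,\alpha]=\deg(\alpha)\cdot1\,,
\end{equation}
where $\deg$ is pushforward to a point. As $\deg$ respects the relations, $\HH_{0,\ast}=\qq$. Let $\epsilon:\HH\to\qq$ be the projection and $I$ its kernel. Elements of $I^2$ are called {\bf decomposable}.

The coproduct is
$$\Delta[X,\bs,\alpha]=\sum_{J\amalg K=\{1,\ldots,n\}}\ \sum\,[X,\bs_J,\alpha']\otimes[X,\bs_K,\alpha'']\,,$$
where $\bs_J=(s_i)_{i\in J}$. Like the product, it is well defined by Lemma~\ref{present}. (It agrees with the coproduct of~\cite{behrend}, since the fibre over $\bs$ of the addition map used there is the set of splittings $J\amalg K$.) Splitting finite sets, and the diagonal in homology, are both coassociative, counital and graded cocommutative. They are compatible with disjoint unions and cross products, respectively. So $\HH$ is a connected graded bialgebra with counit $\epsilon$, and therefore a Hopf algebra.

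\subsection{Tautological classes}

Write $0^n$ for $n$ copies of the zero section of a vector bundle, so that $q_{n,\vec a}=\frac1{n!}[E,0^n,[\pp^{\vec a}]]$. By (\ref{eq:zero}), $q_{0,\vec a}$ is $1$ for $\vec a=0$, and zero otherwise. The diagonal of $[\pp^{\vec a}]$ is $\sum_{\vec b+\vec c=\vec a}[\pp^{\vec b}]\otimes[\pp^{\vec c}]$, so
$$\Delta q_{n,\vec a}=\sum_{k+l=n}\ \sum_{\vec b+\vec c=\vec a}q_{k,\vec b}\otimes q_{l,\vec c}\,.$$
Thus the argument of the logarithm in (\ref{eq:log}) is group-like. It follows that
\begin{equation}\label{eq:pq}
\text{$p_{n,\vec a}$ is primitive,}\qquad\text{and}\qquad p_{n,\vec a}\equiv q_{n,\vec a}\mod I^2\,.
\end{equation}

\begin{lem}\label{bundles}
For every vector bundle $V\to S$ of rank $d$, the class $[V,0^n,\alpha]$ is a linear combination of the $q_{n,\vec a}$.
\end{lem}
\begin{proof}
We use the splitting principle, as in \cite[\S1.8]{behrend}. By (\ref{eq:base}), we may replace $S$ by any $S'\to S$ to which $\alpha$ lifts. Pass to the flag bundle of $V$, and then to the affine space bundle of splittings of the flag. Now $V=L_1\oplus\ldots\oplus L_d$. For each $i$, pass to the complement of the zero section in $L_i^{\oplus(N+1)}$. Its fibres are $2N$-connected, so $\alpha$ lifts if $N$ is large. Now each $L_i$ is generated by $N+1$ sections, so $V$ is the pullback of $E$ along a map $S\to(\pp^N)^d$. Push $\alpha$ forward, and note that the $[\pp^{\vec a}]$ span the homology of $(\pp^N)^d$.
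\end{proof}

\section{Deformation argument}\label{sec:def}

\subsection{The blow-up}

Let $s$ be a section of a family $X\to S$. It is a closed immersion, because the family is separated. Put $V=s^\ast T_{X/S}$ and $X^\circ=X\setminus s(S)$. Choose $N\geq1$ and a hyperplane $L\subset\pp^N$.

\begin{lem}\label{blowup}
There is a family $M\to S\times\pp^N$, with a section $\tilde s$ and an open subfamily $X^\circ\times\pp^N$ disjoint from $\tilde s$, such that
\begin{items}
\item over $S\times\{y\}$, the pair $(M,\tilde s)$ is $(X,s)$ if $y\notin L$, and $(V\amalg X^\circ,0)$ if $y\in L$, in both cases with the evident copy of $X^\circ$;
\item the normal bundle of $\tilde s$ is $V\boxtimes\OO(-1)$.
\end{items}
\end{lem}
\begin{proof}
Blow up $X\times\pp^N$ along $s(S)\times L$. Let $M'$ be the open subset of the blow-up on which a local equation $t$ of $L$ generates the ideal of the exceptional divisor. (This is the deformation to the normal bundle \cite[Chapter~5]{fulton}, with $(\pp^N,L)$ in place of $(\aaa^1,0)$.) Set $M=M'\cup(X^\circ\times\pp^N)$. Being open in the blow-up, it is separated over $S\times\pp^N$.

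Near a point of $s(S)$, choose \'etale coordinates $z_1,\ldots,z_d$ on $X$ over $S$ which generate the ideal of $s(S)$. Blowing up commutes with \'etale base change, so $z_1/t,\ldots,z_d/t$ are \'etale coordinates on $M'$ over $S\times\pp^N$. Hence $M$ is a family. The vanishing of these coordinates defines a section $\tilde s$ lifting $s$, with conormal bundle $V^\vee\boxtimes\OO(L)$. Away from $L$ nothing has been changed. Over $y\in L$, the fibre of $M'$ is $V$, which maps to $s(S)$ and is therefore disjoint from $X^\circ$.
\end{proof}

\subsection{Reduction to split families}

\begin{defn}
A marked family of degree $n\geq1$ has {\bf multiplicity $\leq k$}, if in every fibre at most $k$ of the sections $s_1,\ldots,s_n$ take the same value as $s_1$. It is {\bf split}, if each $s_i$ is either equal to $s_1$ or disjoint from $s_1$.
\end{defn}

\begin{prop}\label{key}
Let $1\leq k\leq n$. If $(X,\bs)$ has degree $n$ and multiplicity $\leq k$, then $[X,\bs,\alpha]$ is a linear combination of symbols of split families of degree $n$ and multiplicity $\leq k$.
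\end{prop}
\begin{proof}
We induct on $k$. A family of multiplicity $\leq1$ is split, so let $k\geq2$. Let $e:\HH_{n,j}\to\qq$ be a theory which vanishes on all split families of multiplicity $\leq k$. By linear duality, it suffices to show that $e(X,\bs)=0$. By induction, $e$ vanishes on all marked families of multiplicity $\leq k-1$.

\smallskip
{\em Step 1. Enlarging the base.} Form $M$ for the section $s=s_1$, with $2N\geq j$. In the $(n-1)$-st fibre power of $M$ over $S\times\pp^N$, consider the open subscheme
$$P=\{(x_2,\ldots,x_n)\ :\ \text{at least $n-k$ of the $x_i$ lie in $X^\circ\times\pp^N$}\}\,.$$
The pullback of $M$ to $P$ is marked by $(\tilde s,x_2,\ldots,x_n)$, and has multiplicity $\leq k$. Let $e_P\in H^j(P)$ be the value of $e$ on it. Over a point $y\notin L$, the sections $s_2,\ldots,s_n$ define a map $S\to P$, along which this marked family pulls back to $(X,\bs)$. So it is enough to prove that $e_P=0$.

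\smallskip
{\em Step 2. The deepest stratum.} For $J\subset\{2,\ldots,n\}$ with $|J|=k-1$, let $W_J\subset P$ be the closed subscheme where $x_i=\tilde s$ for all $i\in J$. On $W_J$, the other $n-k$ points have to lie in $X^\circ\times\pp^N$. So the $W_J$ are pairwise disjoint, the marked family is split over each of them, and
$$W_J=(X^\circ)^{n-k}_S\times\pp^N\,,\qquad N_{W_J/P}=\big(V\boxtimes\OO(-1)\big)^{\oplus(k-1)}\,.$$
Let $\iota:W\to P$ be the inclusion of their union, and $r=d(k-1)$ its codimension. Both $W$ and $P$ are smooth over $S\times\pp^N$.

Over $P\setminus W$ the multiplicity is $\leq k-1$, so $e_P$ vanishes there. By (G2), we have $e_P=\iota_!w$, for some $w\in H^{j-2r}(W)$. Over each $W_J$ the family is split, so (G3) gives
$$0=\iota^\ast e_P=c_r(N_{W/P})\,w\,.$$

\smallskip
{\em Step 3. Cancelling the Euler class.} In degrees $\leq 2N$, and so in degrees $\leq j$, the cohomology of $W_J$ agrees with the polynomial ring $H^\ast((X^\circ)^{n-k}_S)[h]$, where $h$ is the hyperplane class. The polynomial
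$$c_r(N_{W_J/P})=\big((-h)^d+c_1(V)(-h)^{d-1}+\ldots+c_d(V)\big)^{k-1}$$
has leading coefficient $\pm1$, so it is not a zero divisor in this ring. Hence $w=0$, and $e_P=0$.
\end{proof}

\subsection{Generators}

\begin{cor}\label{generate}
The $q_{n,\lambda+n-1}$ generate $\HH$ as an algebra, and so do the $p_{n,\lambda+n-1}$.
\end{cor}
\begin{proof}
By (\ref{eq:pq}) and induction on $n$, it suffices to show that the $q_{n,\lambda+n-1}$ span $I/I^2$.

Consider a split family. After reordering, its sections are $k\geq1$ copies of $s=s_1$, followed by sections $\bt$ of $X^\circ$. Mark $M$ by $k$ copies of $\tilde s$ and the sections $\bt\times\id$ of $X^\circ\times\pp^N$. Deformation invariance, Lemma~\ref{blowup}(i) and (\ref{eq:union}) give
$$[X,\bs,\alpha]=[V\amalg X^\circ,(0^k,\bt),\alpha]=\sum\,[V,0^k,\alpha']\cdot[X^\circ,\bt,\alpha'']\,.$$
If $k<n$, this is decomposable. If $k=n$, it equals $[V,0^n,\alpha]$ by (\ref{eq:zero}), and Lemma~\ref{bundles} applies. So Proposition~\ref{key}, for multiplicities $\leq n$ and $\leq n-1$ respectively, shows that
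\begin{items}
\item the $q_{n,\vec a}$ with $n\geq1$ span $I/I^2$;
\item every symbol of degree $n\geq2$ and multiplicity $\leq n-1$ is decomposable.
\end{items}
Now suppose that $a_i<n-1$. Then the $i$-th summand of $E\to\pp^{\vec a}$ has $n-1$ sections $s_2,\ldots,s_n$ without common zero. The marking $(0,s_2,\ldots,s_n)$ of $E$ has multiplicity $\leq n-1$, and scaling deforms it to $0^n$. By (ii), $q_{n,\vec a}$ is decomposable. Every other $\vec a$ is a permutation of some $\lambda+n-1$.
\end{proof}

In particular, $\HH$ lives in even homological degrees, so it is commutative and cocommutative in the ungraded sense.

\section{Diagonal theories}\label{sec:diag}

\subsection{Freeness}

\begin{defn}
Let $n\geq1$, and let $i:X\to X^n_S$ denote the small diagonal. The {\bf diagonal theory }$\delta_{n,\lambda}$ is given by
$$\delta_{n,\lambda}(X,\bs)=n!\;\bs^\ast\, i_!\,m_\lambda(T_{X/S})\,,$$
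where $m_\lambda$ is evaluated on Chern roots. This is a theory by (G1). We extend it by zero to a linear form on all of $\HH$.
\end{defn}

\begin{lem}\label{dual}
The form $\delta_{n,\lambda}$ vanishes on $I^2$. Its value on $q_{n,\vec a}$, and hence on $p_{n,\vec a}$, is $1$ if $\vec a$ is a permutation of $\lambda+n-1$, and $0$ otherwise.
\end{lem}
\begin{proof}
In a product of two symbols of positive degree, the map $\bs$ misses the small diagonal, so the first claim follows from (G2). The marking $0^n$ of $E$ factors through the small diagonal, whose normal bundle is the pullback of $E^{\oplus(n-1)}$. So (G3) gives
$$\langle\delta_{n,\lambda},q_{n,\vec a}\rangle=\int_{\pp^{\vec a}}(h_1\cdots h_d)^{n-1}m_\lambda(h_1,\ldots,h_d)\,,$$
where the $h_i$ are the hyperplane classes. The integral extracts the coefficient of $h_1^{a_1}\cdots h_d^{a_d}$.
\end{proof}

\begin{proof}[Proof of parts \textup{(i)} and \textup{(ii)} of the Theorem]
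Each $\delta=\delta_{n,\lambda}$ kills $1$ and $I^2$, so $\delta(xy)=\delta(x)\epsilon(y)+\epsilon(x)\delta(y)$. As $\Delta$ is multiplicative,
$$\partial_{n,\lambda}=(\delta_{n,\lambda}\otimes\id)\circ\Delta$$
is a derivation of $\HH$. It sends a primitive element $x$ to the constant $\langle\delta_{n,\lambda},x\rangle$. By Lemma~\ref{dual}, it therefore acts on polynomials in the generators $p_{k,\mu+k-1}$ as the partial derivative with respect to $p_{n,\lambda+n-1}$. A non-zero polynomial relation among these generators could thus be differentiated to give a non-zero relation of smaller degree. So there is none, and by Corollary~\ref{generate},
$$\HH=\qq[p_{n,\lambda+n-1}]\,.$$
By (\ref{eq:pq}), $q_{n,\lambda+n-1}-p_{n,\lambda+n-1}$ is a polynomial in generators with smaller $n$. A triangular substitution of this kind is invertible, which proves (i).

A primitive element $x$ has constant partial derivatives and no constant term. Hence
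\begin{equation}\label{eq:expand}
x=\sum_{n,\lambda}\langle\delta_{n,\lambda},x\rangle\,p_{n,\lambda+n-1}\,.
\end{equation}
So the $p_{n,\lambda+n-1}$ are a basis of the primitives. Taking $x=p_{n,\vec a}$ and using Lemma~\ref{dual} gives the vanishing statement in (ii).
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of part \textup{(iii)} of the Theorem]
The class $n!\,[Z_nX]$ is the symbol of the constant family with fibre $X$ over $X^n$, marked by the projections, with $\alpha=[X^n]$. Keeping only the sections in $J$ amounts to pushing forward along $X^n\to X^J$. Since $X^n\to X^J\times X^K$ is an isomorphism, the splitting $J\amalg K$ contributes $[X^J]\otimes[X^K]$ to the coproduct. So $\sum_n[Z_nX]T^n$ is group-like.

The coefficient of $T^n$ in its logarithm is therefore primitive, and congruent to $[Z_nX]$ modulo $I^2$. We expand it by (\ref{eq:expand}), using
$$\langle\delta_{n,\lambda},[Z_nX]\rangle=\int_{X^n}i_!\,m_\lambda(T_X)=\int_Xm_\lambda(T_X)\,,$$
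which vanishes unless $|\lambda|=d$.
\end{proof}

The numerical form of the theorem in \cite[\S3.4]{behrend} follows at once.

\begin{cor}\label{numerical}
Let $e:\HH\to\qq$ be a ring homomorphism, and $X$ a smooth proper $d$-fold with formal Chern roots $\gamma_1,\ldots,\gamma_d$. Put $\gamma=\gamma_1\cdots\gamma_d$. Then
$$\log\sum_{n\geq0}\langle e,[Z_nX]\rangle T^n=\int_X\gamma\,\log\sum_{n\geq0,\,\vec a}\langle e,q_{n,\vec a}\rangle\,\gamma_1^{a_1}\cdots\gamma_d^{a_d}\,(T/\gamma)^n\,,$$
and the integrand contains no negative powers of the $\gamma_i$. If $e$ vanishes on $\HH_{n,j}$ for $j\neq2nd$, it is determined by its values on the $q_{n,\lambda+n-1}$ with $|\lambda|=d$.
\end{cor}
\begin{proof}
By (\ref{eq:log}) and (ii), the integrand is $\sum_{n,\lambda}\langle e,p_{n,\lambda+n-1}\rangle\, m_\lambda(\gamma_1,\ldots,\gamma_d)\,T^n$. Now apply $e$ to (iii). Under the last hypothesis, $e$ kills all other generators in (i).
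\end{proof}

\begin{rmk}[Stacks]\label{stacks}
The introduction of~\cite{behrend} works with schemes, as we have done, and its body with Deligne-Mumford stacks. For representable families over Deligne-Mumford stacks, our proof applies word for word. Sections are still closed immersions, Lemma~\ref{blowup} is checked \'etale locally, and the topological facts we used remain valid.

Suppose we also admit non-representable separated families, and call the resulting Hopf algebra $\HH'$. The small diagonal is still proper and lci, so the Gysin maps assumed in \cite[\S1.1]{behrend} define $\delta_{n,\lambda}$ and $\partial_{n,\lambda}$ on $\HH'$. The freeness argument then shows that $\HH\to\HH'$ is injective. So (i) and (ii) describe the tautological subalgebra of $\HH'$, too.

However, fundamental classes of non-representable families need not be tautological, so that part of the theorem cannot be extended. For a point $x\in X$, let $g(x)$ be the number of automorphisms of $x$ in its fibre which act trivially on $T_{X/S,x}$. This function is locally constant. Indeed, locally $X=[U/G]$ with $G$ finite \cite[Lemma~2.2.3]{AV}, and the fixed locus of each $\sigma\in G$ is smooth over $S$, with relative tangent spaces $(T_{U/S})^\sigma$ \cite[\S3]{edixhoven}. Its part of relative dimension $d$ is thus open and closed in $U$. So $(g-1)\,c_d(T_{X/S})$ defines a theory of degree~$1$. It vanishes on all tautological classes, but not on $[\pp^d\times BG]$, for $G\neq1$.
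\end{rmk}

\subsection{An example}

Let $d=1$ and $X=\pp^1$. Part (iii) gives
$$[Z_2\pp^1]=2p_{2,2}+2p_{1,1}^2=2q_{2,2}+q_{1,1}^2-2q_{1,0}\,q_{1,2}\,.$$
As a check, evaluate the multiplicative theory $c(T_{\ol Z_nX/S})^k$ of \cite[\S3]{behrend}. Its value on $q_{1,a}$ is $\binom ka$. Since $\ol Z_2\OO(1)=\OO(1)\oplus\OO(2)$, its value on $2q_{2,2}$ is $5\binom k2+2k^2$. The right hand side therefore evaluates to $3\binom k2+3k^2=\binom{3k}2$. This is the integral of $c(T_{\pp^2})^k$ over $\ol Z_2\pp^1=\pp^2$, as it should be.

The term $q_{1,0}\,q_{1,2}$ shows that one sentence in the introduction of~\cite{behrend} needs adjusting. The subalgebra $\bigoplus_n\HH_{n,2nd}$ is in general larger than $\qq[q_{n,\lambda+n-1}]_{|\lambda|=d}$, and the latter need not contain $[Z_nX]$. By (iii), the classes $[Z_nX]$ do lie in $\qq[p_{n,\lambda+n-1}]_{|\lambda|=d}$. The application to point counting is unaffected, by Corollary~\ref{numerical}.

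\end{document}
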